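\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\surf}{\Sigma}
\newcommand{\csurf}{\bar{\Sigma}}
\newcommand{\osurf}{\Sigma^{\circ}}
\newcommand{\config}{\mathfrak{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[Canonical tessellations via concavity]{Canonical tessellations of decorated\\ hyperbolic surfaces via concavity}
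\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{C.~Lutz} proved that a proper decoration of the cone-points, cusps and flares of a hyperbolic surface of finite type determines a weighted Voronoi decomposition and a dual weighted Delaunay tessellation, that edge flips compute this tessellation, and that only finitely many tessellations occur as the decoration varies. We give a short, self-contained proof in the same generality. Concavity of the tangent distance yields one inequality, from which the shape of all cells can be read off. The Euler characteristic shows that the Delaunay cells tile the surface. A Lipschitz estimate bounds the lengths of their edges, explicitly and independently of the decoration.
\end{abstract}

\maketitle

\section{Introduction}
The Voronoi decomposition of a finite set in the plane records where each of its points is the nearest one. The Delaunay tessellation joins those points which are nearest simultaneously. Both are projections of convex polyhedra, so their basic properties are facts of convex geometry. \textsc{D.~Epstein} and \textsc{R.~Penner} carried this description over to cusped hyperbolic manifolds \cite{EP}, while \textsc{B.~Bowditch} and \textsc{D.~Epstein} gave an intrinsic construction for surfaces \cite{BE}. \textsc{J.~Weeks} computed the tessellations by flips \cite{Weeks}. \textsc{H.~Akiyoshi} showed that a fixed manifold has only finitely many of them \cite{Aki} (see also \cite[Appendix]{GLSW}).

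A surface with cone-points is in general not a quotient of the hyperbolic plane, and then there is no convex hull to take. \textsc{C.~Lutz} nevertheless established the whole theory for surfaces with any mixture of cone-points, cusps and flares \cite{Lutz}. Later \textsc{X.~Zhu} treated cone surfaces and surfaces with geodesic boundary by isotoping the dual graph of the Voronoi decomposition to a geodesic one, and proved finiteness in these cases \cite{Zhu}. The purpose of this article is to simplify the proof of \textsc{Lutz}' theorem.

\subsection{Statements of the article}
Let $\surf$ be a hyperbolic surface of finite type and $\omega$ a proper weight-vector (section \ref{sec:surfaces}). The result of \cite{Lutz} has five parts, and we prove all of them. Numbers in citations refer to the arXiv version.
\begin{enumerate}[label=(\Alph*)]
\item The weighted Voronoi decomposition is a cell decomposition with geodesic edges and one $2$-cell about each vertex (Theorem \ref{thm:voronoi}; \cite[Thm.~3.9]{Lutz}).
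\item Its dual is realised by a geodesic tessellation $T^\omega$. A geodesic triangulation refines $T^\omega$ iff all its edges are locally Delaunay (Theorems \ref{thm:delaunay} and \ref{thm:localglobal}; \cite[Thm.~3.12, Prop.~3.21]{Lutz}).
\item If the vertex discs are disjoint, the cells of $T^\omega$ are those defined by properly immersed discs (Theorem \ref{thm:discs}; \cite[Thms.~3.4, 3.12]{Lutz}).
\item From any geodesic triangulation, the flip algorithm reaches a refinement of $T^\omega$ in finitely many steps (Theorem \ref{thm:flip}; \cite[Thm.~3.14]{Lutz}).
\item Only finitely many tessellations $T^\omega$ occur. They divide the convex cone of proper weight-vectors into polyhedral pieces (Theorem \ref{thm:config}; \cite[Thm.~4.3]{Lutz}).
\end{enumerate}

Three arguments account for the simplification. First, the least tangent distance to the vertices is a concave function. This gives an inequality (Lemma \ref{lem:key}) which shows at once that Voronoi cells are star-shaped, that Delaunay polygons are convex, and that no cone-point obstructs them. It takes the place of the homotopies and isotopies in \cite{Lutz,Zhu}. Second, we do not check separately that the polygons are embedded, do not overlap, and cover $\surf$. We glue them abstractly and obtain a covering map, which has degree one by the Euler characteristic. Third, the logarithm of the support function of $T^\omega$ is $1$-Lipschitz. Hence every Delaunay edge meets a fixed compact core $K$ in a segment of length at most
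\[
   2\diam K+\log 4 .
\]
This replaces the arguments by contradiction with sequences of weights in \cite{GLSW,Lutz}. We need no M\"obius geometry, no tilt formula and no separate proof that face-vectors are timelike. No result of the articles cited here is used.

The remaining ideas are borrowed. The setting, the vectors representing cycles and the support functions are those of \cite{Lutz}, and polar coordinates on Voronoi cells appear in \cite{BE,Lutz}. Building a Delaunay polygon from each Voronoi vertex is classical for unweighted cone surfaces \cite{MS,EMP}. The comparison of concave interpolants in Theorem \ref{thm:localglobal} and the scheme of the proof of Theorem \ref{thm:flip} are due to \textsc{A.~Bobenko} and \textsc{I.~Izmestiev} in the Euclidean case \cite[\S2]{BI}. \textsc{R.~Prosanov} uses a hyperbolic version of this comparison \cite{Pro}. A related estimate, of slopes in terms of the diameter, was given by \textsc{F.~Fillastre} and \textsc{I.~Izmestiev} \cite{FI}.

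\subsection{Outline of the article}
Section \ref{sec:local} contains the linear algebra of polygons and of a single flip. In section \ref{sec:global} we prove (A)--(D) and recover the convex hull construction. Section \ref{sec:config} proves (E).

\section{The local geometry}\label{sec:local}
\subsection{Sites and polygons}
Equip $\R^{2,1}$ with $\langle X,Y\rangle=-x_0y_0+x_1y_1+x_2y_2$ and let $\HH$ be the upper sheet of $\{\langle x,x\rangle=-1\}$. We write
\[
   \ell_A(X):=-\langle A,X\rangle=\ell_X(A)
\]
and call the restrictions of these functions to subsets of $\HH$ \emph{linear}. For $x,y\in\HH$ we have $\ell_x(y)=\cosh\dist(x,y)$.

A \emph{centre} of type $\epsilon=-1,0,1$ is a point, a horocycle or a line with a chosen side, respectively. Let $d$ be the distance from it, counted negatively in the horodisc or on the chosen side. Put $\tau_{-1}=\cosh$, $\tau_0=\frac12\exp$ and $\tau_1=\sinh$. For a weight $\omega>0$ the function $\tau_\epsilon(d)/\omega$ is linear. It equals $\ell_C$ for
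\begin{equation}\label{eq:site}
   C=\big(\tau_\epsilon(d(x))\,x-\tau_\epsilon'(d(x))\,\nabla d(x)\big)/\omega ,
\end{equation}
a vector which does not depend on $x\in\HH$. We call $C$ a \emph{site}. It is timelike, lightlike or spacelike according to its type, and the planes containing it cut out the gradient lines of $d$. If $\omega=\tau_\epsilon(r)$, then $\{\ell_C=1\}$ is the circle, horocycle or hypercycle of radius $r$, and $\{\ell_C<1\}$ is its \emph{disc}.

Two linearly independent sites $A,B$ are \emph{separated} if some positive combination $m\in\HH$ of them has $\ell_A(m),\ell_B(m)>0$. This says that small enough cycles about them bound disjoint discs, lying on either side of the perpendicular to $AB$ at $m$. In this case $A=am+a'\xi$ and $B=bm-b'\xi$, with a unit tangent vector $\xi$ at $m$ and positive coefficients. Therefore
\begin{equation}\label{eq:separated}
   \ell_A(B)>0
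   \qquad\text{and}\qquad
   \ell_A(B)^2>\ell_A(A)\,\ell_B(B).
\end{equation}

\begin{definition}[hyperbolic polygon]
A \emph{polygon} is a set $\HH\cap\cone(C_1,\dots,C_n)$, where $n\ge3$ and the $C_i$ are pairwise separated sites which span the extreme rays of a pointed convex cone.
\end{definition}

A point $y=\sum\alpha_iC_i$ of a polygon, $\alpha_i\geq0$, satisfies
\begin{equation}\label{eq:one}
   1=\ell_y(y)=\sum\alpha_i\,\ell_{C_i}(y).
\end{equation}
In particular, removing \emph{corners} $\{\ell_{C_i}<a_i\}$ with all $a_i>0$ leaves a compact set.

A function on a hyperbolic surface is \emph{concave} if it is locally the minimum of finitely many linear functions. Suppose that a geodesic develops onto the part of $\HH$ between two vectors $A$ and $B$, and that a concave function $f$ is linear near both of its ends. Then $f$ has finitely many linear pieces along it. We extend them homogeneously, continuing the first and last piece up to $A$ and $B$. On the straight segment $[A,B]\subset\R^{2,1}$ this gives a piecewise affine function which is concave in the ordinary sense. We call this \emph{reading $f$ on $[A,B]$}.

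\subsection{The local Delaunay condition}
The \emph{face-vector} of a triangle is the vector $F$ with $\ell_F=1$ at its three sites. Let $ABC$ and $ABD$ be triangles on opposite sides of $AB$, with face-vectors $F$ and $F'$. Their \emph{support function} is $\ell_F$ on the first triangle and $\ell_{F'}$ on the second. The segment $[C,D]$ meets the plane spanned by $A$ and $B$ in a point
\[
   M=\alpha A+\beta B,
   \qquad\text{and we put}\qquad
   \sigma:=\alpha+\beta=\ell_F(M)=\ell_{F'}(M).
\]
Both $\ell_F(D)-1$ and $\ell_{F'}(C)-1$ have the sign of $\sigma-1$. So the support function is $\min(\ell_F,\ell_{F'})$ if $\sigma\ge1$, and $\max(\ell_F,\ell_{F'})$ if $\sigma\le1$.

\begin{definition}[local Delaunay condition]
The edge $AB$ is \emph{locally Delaunay} if $\sigma\ge1$, and \emph{flat} if $\sigma=1$.
\end{definition}

\begin{lemma}\label{lem:flip}
Suppose that $\sigma<1$, and that $\ell_X(Y)>\ell_X(X)$ whenever $X$ and $Y$ are the two ends of a side of $ABC$ or $ABD$. Then:
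\begin{enumerate}[label=(\roman*)]
\item the numbers $\ell_A(B)$, $\ell_A(C)$, $\ell_A(D)$ are not all equal;
\item $ACD$ and $BCD$ are triangles with the same union as $ABC$ and $ABD$. Their support function is nowhere smaller than the old one, and somewhere larger.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M\in[C,D]$, the hypothesis and \eqref{eq:separated} give $\ell_X(M)>\max\{0,\ell_X(X)\}$ for $X=A,B$. The vector
\[
   E:=\big(\ell_B(A)-\ell_B(B)\big)A+\big(\ell_A(B)-\ell_A(A)\big)B
\]
has positive coefficients, and $\ell_E(A)=\ell_E(B)=\ell_A(B)^2-\ell_A(A)\ell_B(B)>0$. Hence $\sigma=\ell_E(M)/\ell_E(B)>0$. If (i) failed, then $\ell_A(M)=\ell_A(B)$. Together with $\ell_B(M)>\ell_B(B)$ this would give $\sigma>1$.

From $0<\sigma<1$ we get
\[
   \beta\big(\ell_A(B)-\ell_A(A)\big)=\ell_A(M)-\sigma\,\ell_A(A)>0 .
\]
So $\beta>0$, and likewise $\alpha>0$. Thus both pairs of cones are unions of the same four cones about $M$. Moreover $\ell_C(M),\ell_D(M)>0$ by \eqref{eq:separated}, whence $\ell_M(M)>0$. So a positive multiple of $M$ is a point of the edge $AB$, and it shows that $C$ and $D$ are separated. Finally, $\max(\ell_F,\ell_{F'})$ is convex and equals $1$ at the four sites. It is therefore at most $1$ on $\conv(A,C,D)\cup\conv(B,C,D)$, where the new support function equals $1$. At $M$ its value is $\sigma<1$.
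\end{proof}

\section{Decorated surfaces and their tessellations}\label{sec:global}
\subsection{Decorated surfaces and their nearest sites}\label{sec:surfaces}
Let $\csurf$ be a closed connected orientable surface and $V\subset\csurf$ a finite non-empty set of \emph{vertices}. Each vertex is a \emph{cone-point}, \emph{cusp} or \emph{flare}, of type $\epsilon_v=-1,0,1$, and we write $\tau_v:=\tau_{\epsilon_v}$. A \emph{hyperbolic surface of finite type} $\surf$ is $\csurf$ minus the cusps and flares, with a complete metric obtained by gluing finitely many polygons along their sides. Here the corners at each $v$ have type $\epsilon_v$ and close up to a \emph{standard neighbourhood}
\[
   \mathrm{d}r^2+\tau_v'(r)^2\,\mathrm{d}\theta^2,
   \qquad r<r_0,\quad \theta\in\R/\Theta_v\mathbb{Z},
\]
in which the sides are \emph{radial}, i.e., have constant $\theta$. For cone-points $r\ge0$, and for cone-points and flares $r_0>0$. Cone angles are arbitrary. Any such decomposition of $\surf$ into polygons is a \emph{geodesic tessellation}, and diagonals refine it to a \emph{geodesic triangulation}. The smooth part $\osurf:=\csurf\setminus V$ has $\chi(\osurf)<0$, because a triangulation has $-2\chi(\osurf)$ faces.

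Let $d_v\colon\surf\to\R$ be $r$ on a standard neighbourhood $U$ of $v$, and $r_0+\dist(\cdot,U)$ elsewhere. This is the signed distance from the cone-point, from a fixed horocycle, or from the closed geodesic of the flare. For a \emph{weight-vector} $\omega\in\R_{>0}^V$ define the \emph{(modified) tangent distances} and their minimum by
\[
   t_v:=\tau_v(d_v)/\omega_v,
   \qquad
   p:=\min_{v\in V}t_v .
\]
A decoration by cycles of radii $r_v$ corresponds to $\omega_v=\tau_v(r_v)$, and its \emph{vertex discs} are the sets $\{t_v<1\}$. We do not require $\omega$ to be of this form. We assume throughout that it is \emph{proper}:
\begin{equation}\label{eq:proper}
   t_u(u)<t_v(u)\qquad\text{for every cone-point $u$ and every vertex $v\ne u$.}
\end{equation}

A \emph{ray} from $x\in\osurf$ is a geodesic in $\osurf$ which starts at $x$ and eventually runs radially into a vertex $v$. An \emph{arc} is a geodesic in $\osurf$ which does so at both ends. Fix a chart in $\HH$ at $x$ and continue it along a ray. Near the end of the ray $t_v$ becomes a function $\ell_C$, and we say that the site $C$ is \emph{visible} from $x$. It determines the ray and stays visible from points near $x$. Along the ray $\ell_C$ decreases, and $t_v\le\ell_C$ because $d_v$ is $1$-Lipschitz. If $\ell_C(x)=p(x)$, we call the ray a \emph{spoke} and $C$ a \emph{nearest site}. Let $N_x$ be the set of nearest sites at $x$.

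\begin{lemma}\label{lem:local}
\begin{enumerate}[label=(\roman*)]
\item For $x\in\osurf$ the set $N_x$ is finite and non-empty. For $y$ near $x$ we have $p(y)=\min_{C\in N_x}\ell_C(y)$, and $N_y$ is the set of minimisers. In particular, $p$ is concave on $\osurf$.
\item Near a vertex, the radial ray is the only spoke.
\item There is an $\varepsilon>0$ such that from each $y\in\osurf$ at most one site with $\ell_C(y)<\varepsilon$ is visible.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a path from $x$ to $v$ \emph{minimal} if $d_v$ decreases along it at unit speed. Such paths exist by completeness. If one meets a cone-point $u\neq v$ after time $s$, then $\tau_v(a+s)\ge\tau_v(a)\cosh s$ and \eqref{eq:proper} give
\[
   t_v(x)\ge t_v(u)\cosh s>t_u(u)\cosh s\ge t_u(x).
\]
So the spokes are exactly the minimal paths to vertices $v$ with $t_v(x)=p(x)$.

Take spokes from points $x_n\to x$. By the Arzel\`a--Ascoli theorem a subsequence ends at a single vertex and converges to a minimal path from $x$, which is again a spoke. Its late members stay close to the limit until they are radial, so they have the same site as the limit. Hence $N_x$ is finite and $N_y\subseteq N_x$ for $y$ near $x$. As all sites of $N_x$ stay visible, (i) follows.

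At cone-points, (ii) follows from \eqref{eq:proper} by continuity. Now choose $\varepsilon$ such that the sets $\{t_v<\varepsilon\}$ are empty for cone-points and are disjoint standard neighbourhoods for the other vertices. A ray from $y$ with $\ell_C(y)<\varepsilon$ stays in one of them, so it is the radial ray. This proves (iii) and the rest of (ii).
\end{proof}

\begin{lemma}[nearest site inequality]\label{lem:key}
Let $C\in N_x$. Then $C$ is a nearest site at every point of its spoke, and
\[
   \ell_{C'}(C)>\ell_{C'}(C')\qquad\text{for every site $C'\ne C$ visible from $x$.}
\]
\end{lemma}
\begin{proof}
Let $C'$ be any visible site, possibly $C$. Develop its ray and read $p$ on $[x,C']$. The function $h:=\ell_C-p$ is convex, vanishes at $x$ and is non-negative near $x$. So it is non-decreasing. Since $p=\ell_{C'}$ near the end of the ray,
\[
   \ell_{C'}(C)-\ell_{C'}(C')=h(C')\ge0 .
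\]
Suppose that equality holds, as it does for $C'=C$. Then $p=\ell_C$ along the whole ray. By Lemma \ref{lem:local}\,(i) the condition $C\in N_z$ is then both open and closed for $z$ on the ray, so it holds throughout. Near the end $N_z=\{C'\}$. Thus $C'=C$.
\end{proof}

We apply this lemma at the points of
\[
   G:=\{x\in\osurf : |N_x|\ge2\},
\]
using the Klein model centred at $x=(1,0,0)$. For $x\in G$ we have $p(x)\ge\varepsilon>0$. So a visible site has the form $C'=\lambda\,(1,c')$, with $0\ne c'\in\R^2$ and $\lambda\ge p(x)$, and a nearest site has the form $C=p(x)(1,c)$. The lemma says that $p(x)(1-c\cdot c')>\lambda(1-|c'|^2)$. If $\lambda=p(x)$ or $|c'|<1$, we may replace $\lambda$ by $p(x)$. Hence, for $C\in N_x$ and $C'\neq C$,
\begin{equation}\label{eq:key}
   c\cdot c'<|c'|^2
   \qquad\text{if $C'$ is nearest, or is the visible site of a cone-point.}
\end{equation}

\subsection{Weighted Voronoi decompositions}
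\begin{definition}[weighted Voronoi decomposition]
The \emph{Voronoi $0$-, $1$- and $2$-cells} are the connected components of $\{|N_x|\ge3\}$, $\{|N_x|=2\}$ and $\csurf\setminus G$, respectively.
\end{definition}

\begin{theorem}[structure of the Voronoi decomposition]\label{thm:voronoi}
The Voronoi cells form a finite cell decomposition of $\csurf$. Its $1$-skeleton $G$ is a geodesically embedded graph in $\osurf$, and each $2$-cell contains exactly one vertex.
\end{theorem}
\begin{proof}
Let $x\in G$, and let $c_1,\dots,c_n$ be the Klein coordinates of its nearest sites. By \eqref{eq:key} each $c_i$ is an extreme point of $\conv(c_1,\dots,c_n)$. At a nearby point with Klein coordinate $y$, the nearest sites are those which maximise $c_i\cdot y$. So near $x$ the decomposition is the normal fan of a segment if $n=2$, and of a convex $n$-gon if $n\ge3$. By Lemma \ref{lem:local} the set $G$ is compact, hence a finite geodesic graph. No $1$-cell is a closed curve, because $p$ is linear along it and so satisfies $p''=p>0$.

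An interior point $z$ of a spoke does not lie in $G$. Otherwise let $c$ be the Klein coordinate at $z$ of the site of the spoke. The points of the spoke just before $z$ have coordinates $-sc$ with $s>0$. By \eqref{eq:key} the site is not nearest there, contrary to Lemma \ref{lem:key}.

Now follow the radial geodesic with angle $\theta$ away from a vertex $v$. By Lemmas \ref{lem:local}\,(ii) and \ref{lem:key}, it is a reversed spoke exactly up to some value $r=R(\theta)$. This value is finite, and is attained at a point of $\osurf$, because spokes to $v$ avoid neighbourhoods of the other vertices, and outside these $d_v$ is bounded above. That point lies in $G$, since otherwise Lemma \ref{lem:local}\,(i) would prolong the spoke. Thus the graph of $R$ parametrises the spokes from $G$ to $v$. These form a compact set by Lemma \ref{lem:local}\,(i), so $R$ is continuous.

Polar coordinates therefore map the closed disc $\{r\le R(\theta)\}\cup\{v\}$ continuously to $\csurf$. Its boundary goes to $G$. Its interior goes bijectively to the open set consisting of $v$ and the points whose only spoke ends at $v$. These sets partition $\csurf\setminus G$.
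\end{proof}

\subsection{Weighted Delaunay tessellations}
For $x\in G$ define, in a chart at $x$,
\[
   P_x:=\HH\cap\cone(N_x),
   \qquad
   Q_x:=\HH\cap\cone(N_x\cup\{x\}),
   \qquad
   F_x:=x/p(x).
\]
From $P_x$ and $Q_x$ we remove the centres of the timelike sites in $N_x$. These are extreme points by \eqref{eq:key}, so both sets remain convex. Note that $\ell_{F_x}=1$ on $N_x$. Let $\exp_x$ be the continuation of the inverse chart along the geodesics issuing from $x$, each followed until it hits a cone-point. It is a local isometry from an open star-shaped subset of $\HH$ to $\osurf$.

\begin{theorem}[the dual tessellation]\label{thm:delaunay}
The sets $\exp_x(P_x)$, for $x$ a Voronoi $0$-cell, are the faces of a geodesic tessellation $T^\omega$ which is dual to the Voronoi decomposition. The functions $\ell_{F_x}$ on the faces define a continuous function $g^\omega>0$ on $\surf$. It is concave on $\osurf$ and is not linear across any edge of $T^\omega$.
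\end{theorem}
\begin{proof}
By Lemma \ref{lem:polygon} below, each such $P_x$ is a polygon on which $\exp_x$ is defined. By the description as a normal fan, its sides correspond to the half-edges of $G$ at $x$.

Develop an edge of $G$ into $\HH$. Let $x$ and $x'$ be its endpoints, and $A,B$ the nearest sites along it. Then $AB$ is a side of both $P_x$ and $P_{x'}$. Fix a point $m$ of this side and let $z$ run from $x$ to $x'$. The germ of $\exp_z$ at $m$ is obtained by continuation along the segment from $z$ to $m$, which lies in $Q_z$. So it is locally constant in $z$, and $\exp_x=\exp_{x'}$ near $AB$.

For $C\in N_x\setminus\{A,B\}$, the linear function $\ell_C-\ell_A$ vanishes at $x$ and is positive on the edge near $x$. Hence it is positive at $x'$, which means that
\[
   \ell_{F_{x'}}(C)>1=\ell_{F_x}(C).
\]
The same holds with $x$ and $x'$ exchanged, and $\ell_{F_x}-\ell_{F_{x'}}$ vanishes on $AB$. So $P_x$ and $P_{x'}$ lie on opposite sides of $AB$, and the two distinct functions $\ell_{F_x}$, $\ell_{F_{x'}}$ combine there to their minimum.

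Glue the polygons $P_x$ along these pairs of sides to a surface $\surf^*$. We have shown that the maps $\exp_x$ define a local isometry $\Phi\colon\surf^*\to\osurf$. It is proper, since each polygon is compact outside its corners and $t_v\circ\Phi=\ell_C$ on the corner at a site $C$ of $v$. Hence $\Phi$ is a covering of some finite degree $k$. There is one polygon for each $0$-cell of $G$ and one gluing for each $1$-cell, so by Theorem \ref{thm:voronoi}
\[
   k\,\chi(\osurf)=\chi(\surf^*)=\chi(G)=\chi(\csurf)-|V|=\chi(\osurf)<0 .
\]
Thus $k=1$ and the polygons tessellate $\surf$. The edge belonging to a Voronoi $1$-cell is homotopic, through $\exp_z(Q_z)$, to the two spokes from any point $z$ of that cell. So the tessellation realises the dual decomposition. Finally, $g^\omega$ tends to $\omega_u$ in every corner at a cone-point $u$.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $x\in G$. Then $\exp_x$ is defined on $Q_x$. It maps a small corner of $Q_x$ at $C\in N_x$ into a standard neighbourhood of the corresponding vertex $v$, with $t_v\circ\exp_x=\ell_C$. The sites in $N_x$ are pairwise separated, and they are visible from $\exp_x(y)$ for all $y\in Q_x$.
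\end{lemma}
\begin{proof}
If $\exp_x$ were not defined on $Q_x$, some cone-point would have a visible site $C'\notin N_x$ with $c'\in\conv(0,c_1,\dots,c_n)$. This is impossible: by \eqref{eq:key}, the function $y\mapsto y\cdot c'$ is smaller than $|c'|^2$ at $0$ and at every $c_i$.

A small corner of $Q_x$ at $C$ is convex and contains the end of the spoke. Polar coordinates map it locally isometrically into a standard neighbourhood of $v$, carrying $\ell_C$ to $t_v$. This map agrees with $\exp_x$ near the spoke, hence on the whole corner. As $Q_x$ is convex, the geodesic from any $y\in Q_x$ towards $C$ is mapped to a ray with site $C$.

For $i\ne j$ let $m$ be the point of the line $c_ic_j$ closest to $0$. By \eqref{eq:key} it lies strictly between $c_i$ and $c_j$, and $c_i\cdot m=c_j\cdot m=|m|^2$. At the point of $Q_x$ with coordinate $sm$, where $0\le s\le1$ and $s|m|<1$, we have
\[
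   \ell_{C_i}=\ell_{C_j}=p(x)\,\frac{1-s|m|^2}{\sqrt{1-s^2|m|^2}} .
\]
If $|m|\ge1$, this drops below $\varepsilon$ as $s\to1/|m|$, contrary to Lemma \ref{lem:local}\,(iii). So $|m|<1$, and the value $s=1$ shows that $C_i$ and $C_j$ are separated.
\end{proof}

We call $T^\omega$ the \emph{weighted Delaunay tessellation}. The weights attach sites to the corners of the faces of any geodesic triangulation $T$. The face-vectors then define a continuous \emph{support function} $g_T>0$ on $\surf$; the function used in \cite{Lutz} is $g_T^{-2}$. It is concave on $\osurf$ iff all edges of $T$ are locally Delaunay.

\begin{theorem}[local characterisation and uniqueness]\label{thm:localglobal}
Let $T$ be a geodesic triangulation. Then $g_T\le g^\omega$ on the edges of $T$. All edges of $T$ are locally Delaunay iff $T$ refines $T^\omega$. In this case the edges of $T^\omega$ are exactly the non-flat edges of $T$.
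\end{theorem}
\begin{proof}
Let $e$ be an edge of $T$ with sites $A,B$. Read on $[A,B]$, the function $g_T$ is constantly $1$, while $g^\omega$ is concave with value $1$ at both ends. So $g_T\le g^\omega$ on $e$. If $e$ crosses an edge of $T^\omega$, then $g^\omega$ is not affine on $[A,B]$, and the inequality is strict at all interior points.

If $g_T$ is concave, the same argument gives $g^\omega\le g_T$ on the edges of $T^\omega$. Hence no edge of $T^\omega$ crosses an edge of $T$. So each of them joins two corners within a triangle of $T$, and is an edge of $T$. Conversely, if $T$ refines $T^\omega$, then $g_T=g^\omega$, and the remaining claims follow from Theorem \ref{thm:delaunay}.
\end{proof}

Now consider a decoration whose closed vertex discs are pairwise disjoint and lie in standard neighbourhoods. It is proper, since $t_u(u)<1<t_v(u)$ in \eqref{eq:proper}. An isometric immersion $\varphi\colon\DD\to\osurf$ of an open round disc $\DD\subset\HH$ is a \emph{properly immersed disc} if every pulled back vertex disc which meets $\DD$ does so at an interior angle of at most $\pi/2$. This excludes nested discs. Suppose that exactly $n\ge2$ pulled back cycles, with sites $C_1,\dots,C_n$, are orthogonal to $\partial\DD$. Then the part of $\varphi(\DD\cap\cone(C_1,\dots,C_n))$ outside the vertex discs is a \emph{truncated $n$-vertex cell}.

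\begin{theorem}[properly immersed discs]\label{thm:discs}
For such a decoration, the truncated $n$-vertex cells are exactly the parts outside the vertex discs of the edges ($n=2$) and faces ($n\ge3$) of $T^\omega$. The discs defining the faces are centred at the Voronoi $0$-cells.
\end{theorem}
\begin{proof}
An immersed disc with centre $x$ and radius $\varrho$ is a restriction of $\exp_x$. It exists whenever $\cosh\varrho\le p(x)$, because then $\cosh d_u(x)\ge\omega_u\cosh\varrho>\cosh\varrho$ for every cone-point $u$. The pulled back vertex discs meeting $\DD$ are those discs of visible sites which meet $\DD$. Indeed, the geodesic from $x$ towards such a site stays in $\DD$ until it has entered the vertex disc, where it is radial. If a cycle of radius $r$ with site $C$ meets $\partial\DD$ at the angle $\phi$, then \eqref{eq:site}, evaluated at an intersection point, gives
\[
   \ell_C(x)=\cosh\varrho+\frac{\tau_\epsilon'(r)}{\tau_\epsilon(r)}\,\sinh\varrho\,\cos\phi .
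\]
For disjoint discs $\ell_C(x)>\cosh\varrho$, and for nested ones $\ell_C(x)<\cosh\varrho$. So the disc is properly immersed iff $\cosh\varrho\le p(x)$. The orthogonal cycles are given by $N_x$ if equality holds, and there are none otherwise.

As in Lemma \ref{lem:local}\,(iii), at most one site with $\ell_C(y)\le1$ is visible from any point $y$. Thus $p>1$ on $G$, and the discs with $n\ge2$ are exactly those with $x\in G$ and $\cosh\varrho=p(x)$. It remains to see that $P_x\setminus\DD$ is mapped into the vertex discs. A point $y=\sum\alpha_iC_i$ of this set has $\sum\alpha_i=\ell_x(y)/p(x)\ge1$. At least two $\alpha_i$ are positive, and at most one of the numbers $\ell_{C_i}(y)$ is $\le1$. By \eqref{eq:one}, one of them is $<1$.
\end{proof}

\begin{corollary}[convex hull construction]
Let $\surf=\HH/\Gamma$ for a Fuchsian group $\Gamma$, and let $\mathcal C\subset\R^{2,1}$ consist of the sites of all lifts of the vertices. Then the lifted faces of $T^\omega$ are the radial projections of faces of $\conv\mathcal C$. These are finite polygons in spacelike planes and form finitely many $\Gamma$-orbits.
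\end{corollary}
\begin{proof}
The function $p$ lifts to $\min_{C\in\mathcal C}\ell_C$, and $N_x$ is the set of minimisers at $x$. So for each lift $x$ of a Voronoi $0$-cell, the spacelike plane $\{\ell_{F_x}=1\}$ supports $\conv\mathcal C$ along $\conv N_x$.
\end{proof}

\subsection{The flip algorithm}
The \emph{flip algorithm} repeatedly picks an edge which is not locally Delaunay and replaces it by the other diagonal of the two adjacent triangles. Flat edges are left alone.

\begin{theorem}[flip algorithm]\label{thm:flip}
In a geodesic triangulation, every edge which is not locally Delaunay can be flipped. For any initial triangulation $T_0$ and any order of flips, the algorithm stops after finitely many steps at a triangulation refining $T^\omega$.
\end{theorem}
\begin{proof}
The sites $X,Y$ at the ends $u,v$ of any edge satisfy $\ell_X(Y)>\ell_X(X)$. If $u$ is a cusp or flare, this follows from \eqref{eq:separated}, as $\ell_X(X)\le0$. If $u$ is a cone-point, it says that $\ell_Y(u)>t_u(u)$. For $v\ne u$ this follows from $\ell_Y\ge t_v$ and \eqref{eq:proper}, and for $v=u$ from the edge having positive length. So Lemma \ref{lem:flip} applies to every edge $AB$ which is not locally Delaunay.

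The triangles on the two sides of such an edge are distinct. Otherwise, by orientability, two sides of one triangle would be glued by an isometry fixing their common site, say $A$. It would map $C$ to $B$ and $B$ to $D$, contrary to Lemma \ref{lem:flip}\,(i). By part (ii) of that lemma the edge can be flipped, and the support function increases. In particular no triangulation occurs twice.

By Theorem \ref{thm:localglobal} we have $g_{T_0}\le g_T\le g^\omega$ on every edge of every triangulation $T$ which occurs. Lemma \ref{lem:finite} below, with $\Lambda=\max_Kg^\omega/\min_Kg_{T_0}$, leaves only finitely many possible edges. So the algorithm stops, and by Theorem \ref{thm:localglobal} its result refines $T^\omega$.
\end{proof}

\begin{lemma}\label{lem:finite}
There is a compact set $K\subseteq\surf$, independent of $\omega$, with the following property. For each $\Lambda\ge1$, only finitely many simple arcs $e$ carry a positive linear function $f$ with
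\[
   \sup_{e\cap K}f\le\Lambda\inf_{e\cap K}f .
\]
For each of them, $e\cap K$ is a segment of length at most $2\arcosh\Lambda$.
\end{lemma}
\begin{proof}
Each cusp has a standard neighbourhood $\{\operatorname{Im}z>h/2\}/(z\sim z+1)$ with $h\ge1$. Obtain $K$ by removing $\{\operatorname{Im}z>h\}$ from each cusp and $\{d_v<0\}$ from each flare. A non-radial geodesic which rises above height $h$ in a cusp crosses itself, at a height above $\sqrt{h^2-1/4}>h/2$. A geodesic which meets the removed part of a flare stays there in one direction. So a simple arc leaves $K$ only in its radial ends, and $e\cap K$ is a single segment.

Let $L$ be the length of this segment, $y_0,y_1$ its endpoints and $y$ its midpoint. After developing, $y_0+y_1=2\cosh(L/2)\,y$. Applying $f$ gives $\cosh(L/2)\le\Lambda$.

The rest is a standard count. Fix a geodesic triangulation. Its edges are radial outside $K$, so $e$ crosses them only in $K$. Each point of $K$ has a neighbourhood in which a geodesic segment crosses them a bounded number of times. At a cone-point this holds because the segment sweeps out an angle less than $\pi$. By compactness, the total number of crossings is bounded in terms of $L$. Unfolding the triangles shows that an arc is determined by its first corner, the sequence of sides it crosses, and its last corner.
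\end{proof}

\section{The configuration space of decorations}\label{sec:config}
Let $\config\subseteq\R_{>0}^V$ be the set of proper weight-vectors. For a geodesic tessellation $T$ put
\[
   \config(T):=\{\omega\in\config : T\text{ refines }T^\omega\}.
\]

\begin{theorem}[configuration space of proper decorations]\label{thm:config}
The set $\config$ is an open convex cone, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $\omega\in\config$, each edge of $T^\omega$ meets $K$ in a segment of length at most $2\diam K+\log4$.
\item Only finitely many sets $\config(T)$ are non-empty, and they cover $\config$.
\item Each $\config(T)$ is the intersection of $\config$ with a closed polyhedral cone. If two of these sets meet, their intersection is a face of both and is again of the form $\config(T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition \eqref{eq:proper} consists of the homogeneous linear inequalities $\omega_v<\tau_v(d_v(u))\,\omega_u$. This gives the first claim.

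On the face $P_x$ of $T^\omega$ we have
\[
   \log g^\omega=\log\cosh\dist_{\HH}(x,\cdot\,)-\log p(x).
\]
So $\log g^\omega$ is $1$-Lipschitz on each face, and hence on $\surf$. As $g^\omega$ is linear along the edges of $T^\omega$, Lemma \ref{lem:finite} applies to them with $\Lambda=\exp(\diam K)$, whatever $\omega$ is. Since $\arcosh\Lambda\le\log(2\Lambda)$, this proves (i). It also shows that the edges of all $T^\omega$ belong to one finite set of arcs. A tessellation has finitely many refinements and $\omega\in\config(T^\omega)$, so (ii) follows.

Refine $T$ to a triangulation $T'$. Write each site as $C=\hat C/\omega_v$, where $\hat C$ does not depend on $\omega$. A face-vector is determined by the three equations $\ell_F(\hat C)=\omega_v$, so it is linear in $\omega$. For an edge $e$ of $T'$, let $F$ be the face-vector on one side, and let $D$ be the opposite site on the other side, at the vertex $w$. Then $\mu_e(\omega):=\ell_F(\hat D)-\omega_w$ is a linear form with the sign of $\sigma-1$. By Theorem \ref{thm:localglobal},
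\[
   \config(T)=\big\{\omega\in\config :
   \mu_e(\omega)\ge0\text{ for }e\in T,\;\;
   \mu_e(\omega)=0\text{ for }e\in T'\setminus T\big\}.
\]

Finally, let $\omega\in\config(T_1)\cap\config(T_2)$. The common edges of $T_1$ and $T_2$ are the edges of $T^\omega$ together with some disjoint diagonals of its faces. So they form a geodesic tessellation $T$, possibly equal to $T_1$ or $T_2$. By definition $\config(T)=\config(T_1)\cap\config(T_2)$. This set is cut out of $\config(T_i)$ by the equations $\mu_e=0$ for $e\in T_i\setminus T$, so it is a face of both.
\end{proof}

\end{document}
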